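# Learning Network Structure Without a Curator: Tight Rates for Locally Node-Private Graphon Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing node-private graphon estimators hand the entire network to a trusted curator. We determine what can be learned without one, when each node sees only its own edges and the whole public conversation must be node-private.

For graphs with $n$ nodes and degree scale $d$, the answer is governed by $\kappa=d^2\varepsilon^2/(n\log n)$. Under concentrated privacy, bounded graphons can be estimated consistently if and only if $\kappa\to\infty$. Over polynomial ranges of the parameters, the minimax squared error is $\Theta(\min\{1,k/\kappa\})$ for $k$-block graphons and $\Theta(\kappa^{-2\alpha/(2\alpha+1)})$ for $\alpha$-Hölder graphons. One polynomial-time protocol attains both rates. The lower bounds hold for any number of rounds of interaction. They rest on a decoupling inequality that controls the effect of each edge being seen by two parties.

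## 1 Introduction

Node differential privacy lets an analyst study a social network while learning almost nothing about any one person's relationships. The usual guarantee says nothing about the party running the algorithm, who holds every edge. We ask how much structure can be learned when there is no such party.

**Graphon estimation with a curator.** A graphon is a nonparametric network model that contains stochastic block models as a special case. Klopp, Tsybakov and Verzelen [KTV17] found the nonprivate rates for block graphons. Borgs, Chayes and Smith [BCS15] gave the first node-private estimator. Borgs, Chayes, Smith and Zadik [BCSZ18] showed that it matches the nonprivate rate up to privacy terms, the main one being $k^2\log n/(n\varepsilon)$. Chen et al. [CD+24] obtained polynomial time for fixed $k$. With a curator, consistency needs only $d\to\infty$.

**Node privacy without a curator.** Raskhodnikova, Smith, Wagaman and Zavyalov [RSWZ26a] introduced *local node differential privacy* (LNDP). They gave algorithms for degree statistics, and later studied subgraph counts [RSWZ26b]. The lower bounds of [RSWZ26a] concern edge counts and the Erdős–Rényi parameter, and allow a constant number of rounds. They identify the overlap between the parties' inputs as the main obstacle to standard techniques. Locally private clustering has been studied under the weaker notion of edge privacy [HSN22, SM25]. We know of no earlier graphon estimator, or lower bound for graphon estimation, under LNDP.

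### 1.1 Contributions

Throughout,
$$\kappa=\frac{d^2\varepsilon^2}{n\log n}.$$

**Tight rates.** Our main result determines the minimax risk in squared $\delta_2$ distance up to constant factors.

**Theorem 1 (Informal).** *For $d\le n^{3/4-\Omega(1)}$ and $k$ up to a small power of $n$, the minimax risk for $k$-block graphons under LNDP is*
$$\Theta\Big(\min\Big\{1,\ \frac{k\,n\log n}{d^2\varepsilon^2}\Big\}\Big).$$
*For $\alpha$-Hölder graphons and $\kappa$ up to a small power of $n$, it is $\Theta(\kappa^{-2\alpha/(2\alpha+1)})$. Both rates are attained in polynomial time.*

The block rate is linear in $k$, although the model has order $k^2$ parameters. For denser graphs our protocol has risk $n^{-1/2+\gamma}$ for any fixed $\gamma>0$, while $n^{-1/2}$ is unavoidable even without privacy.

**The threshold for consistency.**

**Theorem 2 (Informal).** *An LNDP protocol that is consistent for every bounded graphon exists if and only if $d\varepsilon/\sqrt{n\log n}\to\infty$. Below this scale, no amount of interaction distinguishes a block model from an Erdős–Rényi graph.*

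Here is the reason for this scale. A rewired node can affect all $n$ reports, so a private product of the adjacency matrix with a vector carries noise of order $\sqrt n/\varepsilon$, against signal of order $d$. A random starting vector has correlation $n^{-1/2}$ with the communities, and raising this takes $\log n$ doublings.

**Techniques.** The noisy power method [HP14] with $k$ vectors divides the privacy budget by $k$, which suggests the rate $k^2/\kappa$. We instead use a constant number of vectors per dyadic scale of eigenvalues. A damped wave equation filters out the other scales, at a privacy cost comparable to one multiplication at the desired scale. The resulting features separate all dissimilar vertices at once. We also use per-node privacy accounting as in [FZ21], a leave-one-out argument as in [AFWZ20], and a multidimensional version of the blurring in [RSWZ26a].

The lower bound shows that information about the communities grows at most exponentially in the budget spent. This strategy comes from the query lower bounds for PCA of Simchowitz, El Alaoui and Recht [SER17]. Here, however, messages are arbitrary, and the posterior law of the graph is a tensor network rather than a product. Section 4 gives the inequality that controls it.

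**Scope.** The matching bounds are for concentrated privacy. For $(\varepsilon,\delta)$-privacy with polynomially small $\delta$, our upper and lower bounds differ by a factor $\log(1/\delta)$ in $\kappa$. We take $d$ as known. The exact rate for $d\ge n^{3/4}$ and the optimal number of rounds remain open.

## 2 Notation and Preliminaries

**Graphons.** A graphon is a symmetric measurable $W:[0,1]^2\to[0,1]$. To sample $G$, draw independent uniform $x_1,\dots,x_n$, and join $i\ne j$ independently with probability $\rho W(x_i,x_j)$. Put $d=\rho n$. The distance $\delta_2$ is the $L_2$ distance minimized over measure-preserving relabelings, or equivalently over couplings.

Let $e_k(W)$ be the $L_2$ distance from $W$ to the step graphons with at most $k$ blocks. We use two classes:

- $\mathcal W[k]$: step graphons with at most $k$ blocks, each of measure at least $1/(4k)$.
- $\mathcal H[\alpha]$, for $0<\alpha\le1$: graphons with $|W(x,y)-W(x',y)|\le|x-x'|^\alpha$.

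**Protocols.** Node $j$ holds its neighborhood $N_j$. The transcript begins with the server's coins. At each of finitely many steps, the transcript names a node, which publishes a message whose law depends on its neighborhood and the transcript. Nodes may speak repeatedly. Private memory is covered by conditioning on a node's earlier messages. Let $P_G$ be the law of the transcript.

Graphs are *adjacent* if they differ only in edges at one vertex. A protocol is *$(\varepsilon,\delta)$-LNDP* if $P_G(S)\le e^\varepsilon P_{G'}(S)+\delta$ for all adjacent $G,G'$ and all $S$. It is *$\varepsilon$-concentrated* if the Rényi divergence of every order $a>1$ between $P_G$ and $P_{G'}$ is at most $a\varepsilon^2/2$. This implies $(\varepsilon^2/2+\varepsilon\sqrt{2\log(1/\delta)},\delta)$-LNDP [BS16].

Write $\mathsf H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2$. Let $R(\mathcal C)$ be the infimum, over $\varepsilon$-concentrated protocols, of $\sup_{W\in\mathcal C}\mathbb E\,\delta_2(\hat W,W)^2$. We always take $n$ sufficiently large.

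**Lemma 2.1.** *Suppose round $t$ publishes a vector with Gaussian noise of standard deviation $\sigma_t$ per coordinate, and its mean differs by $s_t$ between two adjacent graphs. If $\sum_t\|s_t\|^2/\sigma_t^2\le\varepsilon^2$ for every adjacent pair and every transcript, the protocol is $\varepsilon$-concentrated.*

*Proof.* If $L_t$ is the likelihood ratio, then $L_t^a\exp\big(-\frac{a(a-1)}2\sum_{u\le t}\|s_u\|^2/\sigma_u^2\big)$ is a martingale. ∎

## 3 Locally Private Graphon Estimation

### 3.1 Main Algorithm

**Notation for Algorithm 1.** Let $A$ be the adjacency matrix and $B=A/d$. Node $v$ can compute $(Bw)_v$ for any public $w$. Fix $0<c\le1/100$ and a spectral threshold $\theta$ with
$$\max\{C_c/\kappa,\ n^{-1/2}\}\le\theta^2\le1 .$$
The constants $C'_c\ll C_c$ are large and depend only on $c$. Put
$$\Gamma=4^{1/c},\qquad T=\Big\lfloor\frac{(1/2-c)\log n}{\log\Gamma}\Big\rfloor,\qquad r=\lceil8/c\rceil,\qquad s=\theta n^{-2c}.$$
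A *cell* is a point $a\in s\mathbb Z^r\cap[-2,2]^r$. The functions $\varphi_a(f)=\prod_{l=1}^r(1-|f_l-a_l|/s)_+$ form a partition of unity on $[-1,1]^r$.

**Algorithm 1.**

1. *Filter.* For each $\lambda\in\{\theta,2\theta,4\theta,\dots\}\cap(0,2]$, put $h=\lambda^2/8$ and $N=\lceil2\log(4\Gamma)/h\rceil$. Draw a public $y\sim\mathcal N(0,I_n)$ and run $T$ epochs. An epoch starts from $w=0\in\mathbb C^n$ and repeats the following $N$ times:
   - Node $v$ publishes $o_v=\operatorname{clip}((Bw)_v)+\lambda h^{-1/2}\xi_v$. The clip projects onto the disc of radius $\lambda n^{-c/4}$, and $\xi_v$ has independent standard normal real and imaginary parts.
   - The server sets $w\leftarrow(1-h)w+hy+\mathrm i(h/\lambda)o$.

   The epoch ends with $y\leftarrow\Gamma\operatorname{Im}w$. Abort before any query that would make $h\sum|w_v|^2$, summed over the queries of these $T$ epochs, exceed $C'_c\log n$ for some $v$.

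   Add the final vectors $y$ over all $\lambda$. Repeat the whole step $r$ times to obtain the columns of $Y\in\mathbb R^{n\times r}$. Abort if an entry of $Y$ exceeds $\log^2n$ in absolute value.

2. *Find the cells.* Node $v$ computes $f_v=(BY)_v$, truncated to $[-1,1]^r$, and puts $\Phi_{va}=\varphi_a(f_v)$. It publishes $z_{va}=\Phi_{va}+\mathcal N(0,n^{6c})$ for every cell $a$. Abort if some $|z_{va}|>n^{3c}\log n$. Let $\hat p_a=\frac1n\sum_vz_{va}$ and $\mathcal K=\{a:\hat p_a\ge n^{-1/2+4c}\}$.

3. *Estimate the densities.* For $a,b\in\mathcal K$, node $v$ publishes $\Phi_{va}\operatorname{clip}_{[-3,3]}((Bz)_{vb})+\mathcal N(0,|\mathcal K|n^{8c})$. Let $\hat M$ be the symmetrized average of these matrices.

4. Output the step graphon with block sizes proportional to $(\hat p_a)_{a\in\mathcal K}$ and values $\operatorname{clip}_{[0,1]}(\hat M_{ab}/(\hat p_a\hat p_b))$. On an abort, or if $\mathcal K$ is empty, output $0$.

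**Main Result.**

**Theorem 3.1.** *Let $n^{-c/8}\le\varepsilon\le1$. Algorithm 1 is $\varepsilon$-concentrated. For fixed $c$, it runs in polynomial time and uses $O(\theta^{-2}\log n)$ rounds. Suppose that either*

*(i) $W\in\mathcal W[k]$ with $k\le n^{c/4}$, or (ii) $\theta\ge n^{-c/4}$.*

*Then, for an absolute constant $C$,*
$$\mathbb E\,\delta_2(\hat W,W)^2\le C\inf_{m\ge1}\{e_m(W)^2+m\theta^2\}+O_c(K^3n^{-1/2+5c}).$$
*Here $K=k$ in case (i). In case (ii), $K=n^{Cc/\theta^2}$ for every $W$, and one may take $K=n^{3c/\alpha}$ if $W\in\mathcal H[\alpha]$.*

### 3.2 A Matching Lower Bound

For $k\ge2$ a power of two, let $\Sigma$ be the tensor product of the symmetric Hadamard matrix of order $k/2$ with $\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$. It is a symmetric sign matrix with zero row sums, and $\|\Sigma\|^2=2k$.

**Theorem 3.2.** *Let $\beta=10^{-3}$. There are absolute constants $\varepsilon_0,c_0,C_0>0$ for which the following holds. Suppose $k\le n^\beta$, $n^{-\beta}\le\varepsilon\le1$, $\rho\le n^{-1/4}$, $0<\omega\le1/2$ and*
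$$\omega^2\rho^2n\varepsilon^2\le c_0\,k\log n .$$
*Fix $\eta\in[0,1]^n$. In the planted model, draw independent uniform labels $x_i\in[k]$ and join $i,j$ with probability $\rho(1+\Delta_{ij})$, where $\Delta_{ij}=\omega\eta_i\eta_j\Sigma(x_i,x_j)$.*

*Consider any $(\varepsilon_0,n^{-C_0})$-LNDP protocol with $\mathsf H^2(P_G,P_{G'})\le10\varepsilon^2$ for all adjacent $G,G'$. Its transcripts under the planted model and under $G(n,\rho)$ are within total variation distance $1/5$.*

**Corollary 3.3.** *Let $\varepsilon\le c_1/\sqrt{\log n}$, where $c_1$ is a small absolute constant.*

*(a) For every $\gamma>0$ there is $c'>0$ such that, for $2\le k\le n^{c'}$ and $\varepsilon\ge n^{-c'}$, we have $R(\mathcal W[k])=O_\gamma(k/\kappa+n^{-1/2+\gamma})$. If also $d\le n^{3/4-\gamma}$, then*
$$R(\mathcal W[k])=\Theta_\gamma(\min\{1,k/\kappa\}).$$

*(b) For every $\alpha\in(0,1]$ there is $c'>0$ such that, for $1\le\kappa\le n^{c'}$ and $\varepsilon\ge n^{-c'}$,*
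$$R(\mathcal H[\alpha])=\Theta_\alpha\big(\kappa^{-2\alpha/(2\alpha+1)}\big).$$

*(c) Let $\varepsilon=n^{-o(1)}$. There are $\varepsilon$-concentrated protocols with $\mathbb E\,\delta_2(\hat W,W)^2\to0$ for every graphon $W$ if and only if $\kappa\to\infty$.*

*In all three parts, the upper bounds extend to $\varepsilon\le1$. The lower bounds extend to $(\varepsilon,\delta)$-LNDP protocols with $\varepsilon\le\varepsilon_0$ and $\delta\le n^{-C_0}$.*

## 4 A General Decoupling Technique

Given a transcript, the likelihood of a graph is a product of one factor per node, and each edge occurs in two factors. The next proposition shows that, if no vertex has much total influence on the others' factors, then the other nodes together know little about its neighborhood.

Consider complex numbers $c_j(S)$, indexed by $j\in[n]$ and $S\subseteq[n]\setminus\{j\}$, with $c_j(\varnothing)=1$. Call the array $c$ *$(b,a)$-bounded* if
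$$\sum_{S\ne\varnothing}|c_j(S)|^2\le b^2\ \text{ for all }j,\qquad\sum_j\sum_{S\ni v}|c_j(S)|^2\le a\ \text{ for all }v .$$
Fix a vertex $i$. Summing over graphs $H$ on $[n]$, define
$$Z^S=\sum_{H:\,N_H(i)=S}\ \prod_{j\ne i}c_j(N_H(j)),\qquad h[c](S)=Z^S/Z^\varnothing .$$

**Proposition 4.1.** *If $c$ is $(b,a)$-bounded with $b\ge1$ and $b\sqrt a\le1/10$, then $Z^\varnothing\ne0$ and $\sum_{S\ne\varnothing}|h[c](S)|^2\le9a$.*

Regts [Reg18] proved zero-freeness for tensor networks under entrywise conditions that tighten with the degree. Our hypothesis is in $\ell_2$ and does not depend on $n$.

## 5 Proof of Theorem 3.1

In this section, $O(\cdot)$ may depend on $c$, and "with high probability" means with probability $1-O(1/n)$.

**Privacy.** Rewire a vertex $v$. A round of Step 1 shifts $o_v$ by at most $2\lambda n^{-c/4}$, and every other report by at most $|w_v|/d$. Its cost in Lemma 2.1 is at most $4hn^{-c/2}+nh|w_v|^2/(d\lambda)^2$. Since $hN=O(1)$, the abort rule bounds the total by
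$$O(n^{-c/2}\log^2n)+2rC'_c\,\frac{n\log n}{d^2\theta^2}\le\varepsilon^2/2 .$$

The map $\varphi$ is $O(1/s)$-Lipschitz, and $d\theta\ge\sqrt n$. So $\Phi$ has Frobenius sensitivity at most $\sqrt2+O(\sqrt n\log^2n/(ds))=O(n^{2c}\log^2n)$. The reports in Step 3 have sensitivity $O(\sqrt{|\mathcal K|}\,n^{3c}\log n)$. Each of these two steps therefore costs at most $\varepsilon^2/4$.

The bounds on time and rounds follow from $\sum_\lambda N=O(\theta^{-2})$ and $s\ge1/n$.

**Definitions and Notation.** Let $H_{ij}=W(x_i,x_j)$, including the diagonal. Put $\bar B=H/n$ and $E=B-\bar B$. By the scalar and matrix Bernstein inequalities, with high probability all degrees are at most $2d$ and $\|E\|\le\nu:=C\sqrt{\log n/d}$. In particular, $\|B\|\le2$.

Multiplying the two lower bounds on $\theta^2$ gives $1/d\le\theta^2n^{-1/4}$. Hence $\nu\le C\theta n^{-1/8}\sqrt{\log n}$.

Fix a real orthonormal eigenbasis of $B$. Let $\mathcal U$ consist of its vectors whose eigenvalues satisfy $|\mu|\ge\theta/(4\Gamma)$.

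**Key Lemmata.**

**Lemma 5.1.** *With high probability, for every $v$,*
$$\sum_{u\in\mathcal U}u_v^2=O(n^{c-1}),\qquad\sum_{u\in\mathcal U}(Eu)_v^2=O(\nu^2n^{c-1}).$$

*Proof.* In case (i), put $M=k$ and let the *test vectors* be the block indicators. In case (ii), put $M=1/\theta$ and use the columns of $H$.

For $u\in\mathcal U$, the vector $\bar Bu$ is a combination of test vectors whose coefficients have $\ell_1$ norm $O(M|\mu|/\sqrt n)$. In case (i), this holds because $\|\bar Bu\|\le2|\mu|$ and, with high probability, each block has at least $n/(8k)$ vertices. In case (ii), the coefficients are $u_j/n$. Weyl's inequality gives $|\mathcal U|\le k$ in case (i). In case (ii) it gives $|\mathcal U|=O(\theta^{-2})$, since $\|\bar B\|_F\le1$.

Let a prime denote deletion of coordinate $v$, and let $e$ be row $v$ of $E$ without its diagonal entry. Given the labels, $e$ is independent of $E'$. For a test vector $\chi$, with probability $1-n^{-10}$,
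$$|e^\top\chi'|=O(\nu),\qquad|e^\top E'^l\chi'|=O\big(\nu^l\sqrt{n\log n}/d\big)=O(\nu^l\theta)\quad(1\le l\le4).$$
These follow from the Bernstein and Hoeffding inequalities, respectively. For $l\ge5$, use $|e^\top E'^l\chi'|\le\nu^{l+1}\sqrt n$. Since $\nu/|\mu|\le n^{-1/9}$, the Neumann series gives $|e^\top(\mu-E')^{-1}\chi'|=O(\nu/|\mu|)$.

From $(\mu-E)u=\bar Bu$ we obtain
$$(Eu)_v=E_{vv}u_v+e^\top(\mu-E')^{-1}\big(eu_v+(\bar Bu)'\big)=O(\nu|u_v|+\nu M/\sqrt n).$$
Since $\mu u_v=(\bar Bu)_v+(Eu)_v$, it follows that $|u_v|=O(M/\sqrt n)$ and $|(Eu)_v|=O(\nu M/\sqrt n)$. Now sum over $\mathcal U$. ∎

Fix such a graph. Let $\Pi$ be the spectral projection of $B$ onto $|\mu|>\theta$, and let $H_v$ be column $v$ of $H$. Call a cell *occupied* if its column of $\Phi$ is nonzero.

**Lemma 5.2.** *With high probability, Step 1 does not abort and $O(K)$ cells are occupied. Moreover, $\|\Pi(H_u-H_v)\|^2\le n\theta^2$ whenever $u$ and $v$ share a cell.*

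*Proof.* We analyze the process without clipping or aborts, and show that neither would occur. The coordinates of this process in the eigenbasis are independent centered Gaussian processes.

*The gain.* At eigenvalue $\mu$, put $t=\mu/\lambda$. Each round multiplies $w$ by $m=1-h+\mathrm iht$, and $|m|^2\le1-h$. So an epoch ends with
$$w=y\,\frac{1-m^N}{1-\mathrm it}+\text{independent noise of variance }O(1).$$
It therefore maps $y$ to $gy$ plus noise of variance $O(1)$, where
$$\Big|g-\frac{\Gamma t}{1+t^2}\Big|\le\frac14 .$$
Thus $|g|\le\Gamma$ always, and $|g|\ge\Gamma/4$ when $1\le|t|\le2$. Also $|g|\le1/2$ unless $1/(4\Gamma)\le|t|\le4\Gamma$. Call the coordinates in this last range *active*. They belong to $\mathcal U$.

At all times, inactive coordinates have variance $O(1)$, and active ones have variance $O(\Gamma^{2T})=O(n^{1-2c})$. In each column of $Y$, every coordinate with $|\mu|>\theta$ has variance at least $(\Gamma/4)^{2T}=\Omega(n^{1-3c})$.

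*No clipping or aborts.* By Lemma 5.1, $(Bw)_v$ has variance $O((B^2)_{vv}+\lambda^2n^{-c})=O(\lambda^2n^{-c})$. So with high probability nothing is clipped.

The active part of $w_v$ has variance $O(n^{-c})$. With high probability it contributes $O(T)$ to $h\sum|w_v|^2$.

For the inactive part, covariances between rounds $j$ epochs apart are $O(2^{-j})$. Hence the Gaussian vector of all its values, scaled by $\sqrt h$, has a covariance matrix with trace $O(T)$ and norm $O(hN)=O(1)$. By Gaussian concentration, its squared length is $O(\log n)$ with probability $1-n^{-10}$. Finally, the entries of $Y$ have variance $O(\log n)$.

*Separation.* Put $\bar f_v=(\bar BY)_v$. Its entries have variance $O(n^{-2c}\log n)$. By Lemma 5.1, the entries of $EY$ have variance $O(\nu^2\log n)$. So with high probability there is no truncation, and $\|f_v-\bar f_v\|_\infty\le s$ for all $v$. Vertices sharing a cell then satisfy $\|\bar f_u-\bar f_v\|_\infty\le4s$.

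If $\|\Pi(H_u-H_v)\|^2>n\theta^2$, the $r$ coordinates of $\bar f_u-\bar f_v$ are independent Gaussians with standard deviation $\Omega(\theta n^{-3c/2})$. They all lie in $[-4s,4s]$ with probability $O(n^{-cr/2})=O(n^{-4})$. Take a union bound over pairs.

*Counting cells.* It suffices to cover the points $\bar f_v$ by $O(K)$ balls of radius $O(s)$. In case (i), they take at most $k$ values. For $W\in\mathcal H[\alpha]$, we have $\|\bar f_u-\bar f_v\|_\infty\le|x_u-x_v|^\alpha\log^2n$, so $n^{3c/\alpha}$ balls suffice.

For general $W$, coordinates with $|\mu|\le2^{-13}\theta$ have $|g|\le4^{-6}\Gamma$ at every scale. Their contribution to $\bar f_v$ has standard deviation $O(n^{-3c})$, so it is below $s$ with high probability. The other eigenvectors span a space of dimension at most $C/\theta^2$. Their contribution is an $O(\log^2n)$-Lipschitz function of the projection of $H_v/\sqrt n$ onto that space. A net of its unit ball gives $n^{Cc/\theta^2}$ balls. ∎

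**Proof of the risk bound.** Put
$$p_a=\frac1n\sum_v\Phi_{va},\qquad M=\frac{\Phi^\top B\Phi}n,\qquad\bar M=\frac{\Phi^\top\bar B\Phi}n .$$
Let $W_\Phi$ have block sizes $p_a$ and values $\bar M_{ab}/(p_ap_b)$. Regard $H$ as a step graphon.

*From $H$ to $W_\Phi$.* Draw a uniform vertex $I$, and then a cell $Z$ from row $I$ of $\Phi$. Averaging $H$ over cells in one variable and then in the other gives
$$\delta_2(W_\Phi,H)^2\le\tfrac2n\,\mathbb E\|H_I-\mathbb E[H_I\mid Z]\|^2\le2\|(\mathrm{Id}-\Pi)\bar B\|_F^2+2\theta^2 .$$
The last step uses Lemma 5.2.

We have $\|(\mathrm{Id}-\Pi)\bar B\|\le\theta+\nu\le2\theta$. For any matrix $R$ of rank at most $m$, splitting the domain along the row space of $R$ gives
$$\|(\mathrm{Id}-\Pi)\bar B\|_F^2\le4m\theta^2+\|\bar B-R\|_F^2 .$$
Take $nR$ to be the sampled version of a near-best $m$-block approximation of $W$. The last term then has expectation at most $e_m(W)^2+1/n$, up to an arbitrarily small error.

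*From $W$ to $H$.* Changing block sizes by $t$ in $\ell_1$ moves a step graphon by at most $O(t)$ in squared distance. The same approximation therefore gives $\mathbb E\,\delta_2(H,W)^2\le C(e_m(W)^2+\sqrt{m/n})$, and $\sqrt{m/n}\le m\theta^2$.

*From $W_\Phi$ to $\hat W$.* With high probability, Step 2 does not abort and $|\hat p_a-p_a|\le\frac12n^{-1/2+4c}$ for every cell. Then $\mathcal K$ contains only occupied cells, and the omitted cells have total mass $O(Kn^{-1/2+4c})$.

Also with high probability, the clip in Step 3 is inactive. Indeed, the entries of $B\Phi$ lie in $[0,2]$, and those of $B(z-\Phi)$ have variance $O(n^{6c}/d)$. Gaussian tails then give $|\hat M_{ab}-M_{ab}|=O(\sqrt K\,n^{-1/2+5c})$.

The matrix $\Phi\operatorname{diag}(np)^{-1/2}$, restricted to occupied cells, has norm at most $1$. So $\sum_{a,b}(M_{ab}-\bar M_{ab})^2/(p_ap_b)=O(K\nu^2)$. Finally, for $t,t'>0$,
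$$t\,\big|\operatorname{clip}_{[0,1]}(u/t)-\operatorname{clip}_{[0,1]}(u'/t')\big|\le|u-u'|+|t-t'| .$$
Apply this with $t=p_ap_b$ and $t'=\hat p_a\hat p_b$. Together, these bounds give $\delta_2(\hat W,W_\Phi)^2=O(K^3n^{-1/2+5c})$. The failure events add $O(1/n)$ to the risk. ∎

## 6 Proof of Proposition 4.1

For disjoint $S,U\subseteq[n]$ and a bipartite graph $F$ between them, put
$$Z_{S,U}(F)=\sum_{H\subseteq\binom U2}\ \prod_{j\in U}c_j(N_{H\cup F}(j)),\qquad Z_U=Z_{S,U}(\varnothing).$$
We prove by induction on $|U|$ that
$$|Z_U|\ge\tfrac12|Z_{U\setminus j}|>0\ \ (j\in U),\qquad\sum_F|Z_{S,U}(F)|^2\le e^{8a|S|}|Z_U|^2 .$$
The case $S=\{i\}$, $U=[n]\setminus\{i\}$ is the proposition. The base case is $Z_\varnothing=1$.

For the first claim, write $Z_U=\sum_Fc_j(F)Z_{\{j\},U\setminus j}(F)$. Cauchy–Schwarz and the induction hypothesis give
$$|Z_U-Z_{U\setminus j}|\le b\sqrt{e^{8a}-1}\,|Z_{U\setminus j}|\le\tfrac12|Z_{U\setminus j}| .$$

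For the second claim, put $a_j=\sum_{R\cap S\ne\varnothing}|c_j(R)|^2$, so that $\sum_ja_j\le a|S|$. Group the nonempty $F$ by the set $V\subseteq U$ of vertices they touch. Within one group, $Z_{S,U}$ is a contraction of two kinds of tensors. One is $Z_{V,U\setminus V}$. The others are the $c_j$ for $j\in V$, each restricted to sets meeting $S$.

By Cauchy–Schwarz, contracting two tensors over their shared indices gives a tensor whose $\ell_2$ norm is at most the product of their norms. So the group contributes at most
$$e^{8a|V|}|Z_{U\setminus V}|^2\prod_{j\in V}a_j\le|Z_U|^2\prod_{j\in V}8a_j ,$$
where we used the first claim $|V|$ times. Summing over $V$ gives at most $|Z_U|^2\prod_j(1+8a_j)\le e^{8a|S|}|Z_U|^2$. ∎

## 7 Proof of Theorem 3.2

**Definitions and Notation.** All constants in this section are absolute. Put
$$\Lambda=n^\beta,\qquad q=\Lambda^{10},\qquad a=\rho\Lambda^3 .$$
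Let $\mathcal F_t$ be the transcript after $t$ steps, $i_t$ the speaker at step $t$, and $T$ the final time. We write sums over messages. In general these are integrals against a dominating measure.

The probability of a transcript factors as $\prod_jf_{j,t}(N_j)$, where $f_{j,t}$ is the product of the probabilities of node $j$'s messages. The symbol $\oplus$ flips membership.

We often use the following consequence of privacy. Suppose $P,P'$ are $(\varepsilon_0,\delta)$-indistinguishable, and let $S$ be the event that $dP'/dP$ ever exceeds $e^{2\varepsilon_0}$. Then $e^{2\varepsilon_0}P(S)\le P'(S)\le e^{\varepsilon_0}P(S)+\delta$. By symmetry,

$$\text{under either law, the likelihood ratio ever leaves }[e^{-2\varepsilon_0},e^{2\varepsilon_0}]\subset[\tfrac12,2]\text{ with probability }O(\delta).\tag{7.1}$$

This also applies to two random inputs that can be coupled to differ at one vertex.

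### 7.1 Regularizing the Protocol

**Lemma 7.1.** *After changing each $P_G$ by $O(n^{-39})$ in total variation, we may assume the following.*

1. *$f_{j,t}(N)\le\Lambda f_{j,t}(N')$ for all $j,t,N,N'$.*
2. *For all $G$ and $v$, the variable*
$$X_v=\max_t\sum_{j\ne v}\log^2\frac{f_{j,t}(N_j\oplus v)}{f_{j,t}(N_j)}$$
*satisfies $\mathbb E_GX_v=O(\varepsilon^2)$ and $P_G(X_v>\log^2n)=O(n^{-39})$.*

*The new protocol is $(\varepsilon_0,O(n^{-39}))$-LNDP.*

*Proof.* *Splitting the privacy loss among the nodes.* Take adjacent graphs. Let $Z_t$ be their log likelihood ratio, and $Z_{j,t}$ the part due to node $j$. Under the equal mixture of the two laws, $M_t=\tanh(Z_t/2)$ is a martingale with $\|M_T\|_2=O(\varepsilon)$. By (7.1), $\|M_T\|_p\le2\varepsilon_0$ for $p=100\log n$, provided $C_0$ is large in terms of $\varepsilon_0$.

Write $dM_t=M_t-M_{t-1}$. Outside the event in (7.1), $Z_t-Z_{t-1}=b_t\,dM_t+O(dM_t^2)$ with a predictable $|b_t|\le3$. Also,
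$$\sum_tdM_t^2=M_T^2-2\sum_tM_{t-1}\,dM_t .$$
Burkholder's inequality [Bur88] states that a Hilbert-valued martingale whose increments have norm at most $|dM_t|$ has $L_p$ norm at most $(p-1)\|M_T\|_p$, for $p\ge2$. Apply it to $\sum_tb_t\,dM_t\,\mathbf e_{i_t}$ and to $\sum_tM_{t-1}\,dM_t$, and use Doob's inequality. Outside the event in (7.1), we get
$$\max_t\|(Z_{j,t})_j\|_2\le R,\qquad\text{where }\|R\|_p=O(p\|M_T\|_p)\text{ for all }p\ge2 .$$
So $\mathbb ER^2=O(\varepsilon^2)$. For small $\varepsilon_0$, Markov's inequality gives $R\le\frac\beta4\log n$ except with probability $O(n^{-100})$.

*The modification.* For node $j$ with input $N$, call a message *fatal* if it would give $|\log(f_{j,t}(N)/f_{j,t}(\varnothing))|>\frac\beta4\log n$. Let $e_t$ and $e'_t$ be the probabilities of a fatal message on inputs $N$ and $\varnothing$.

The node *freezes* after a fatal message, or just before a step at which $\sum(e_t+e'_t)$ would exceed $n^{-40}$. Once frozen, it acts as on input $\varnothing$. Until then, it uses the law for $\varnothing$ on fatal messages. On the other messages it uses its original law multiplied by $(1-e'_t)/(1-e_t)$. These multipliers have product $1+O(n^{-40})$, so property 1 holds.

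Compare $G$ with the graph $G'$ in which $j$ is isolated. In the original protocol, a fatal message has probability $O(n^{-100})$ under both graphs. So, summing up to the first fatal message, $\mathbb E_G\sum e_t$ and $\mathbb E_{G'}\sum e'_t$ are $O(n^{-100})$. By Markov's inequality and privacy, node $j$ freezes under $P_G$ with probability $O(n^{-60})$.

When no node freezes, the two protocols have likelihood ratio $1+O(n^{-39})$. This gives the total variation bound.

For property 2, compare $G$ with the graph obtained by flipping every pair at $v$. Except with probability $O(n^{-39})$, no node freezes on either input. In that case each $Z_{j,t}$ changes by only $O(n^{-40})$. On the exceptional event, use $X_v\le n\log^2n$. ∎

For edge probabilities $p_e\in[\rho/2,2\rho]$, put $s_e=\sqrt{p_e(1-p_e)}$ and $\chi_e=(A_e-p_e)/s_e$. For a function $g$ of $N_j$, let $\hat g^p(S)=\mathbb E_p[g\prod_{v\in S}\chi_{jv}]$. We omit the superscript when $p\equiv\rho$, and put $s=\sqrt{\rho(1-\rho)}$.

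Define $c^p_j=\hat f^p_{j,t}/\mathbb E_pf_{j,t}$. By Lemma 7.1, $\|c_j^p\|\le\Lambda$. Call time $t$ *$p$-regular* if $\sum_j\sum_{S\ni v}c_j^p(S)^2<a$ for every $v$.

**Lemma 7.2.** *If the input has independent edges with probabilities $p$, then all times are $p$-regular with probability $1-O(n^{-20})$.*

*Proof.* Write $Z_{jv}(N)=\log(f_{j,t}(N\oplus v)/f_{j,t}(N))$. The influence formula and property 1 give
$$\sum_{S\ni v}c^p_j(S)^2\le2\rho\Lambda^2\,\mathbb E_{N\sim p}Z_{jv}(N)^2 .$$
For each $N$, by (7.1), the posterior probability of $N_j=N$ ever falls below half its prior with probability $O(n^{-39})$. By Markov's inequality, with probability $1-O(n^{-28})$, the sets $N$ for which this happens have prior mass at most $n^{-10}$, for every $j$. Then
$$\sum_j\mathbb E_{N\sim p}Z_{jv}(N)^2\le2\,\mathbb E[X_v\mid\mathcal F_t]+1 .$$
By property 2 and Doob's inequality, $\mathbb E[X_v\mid\mathcal F_t]\le2\log^2n$ for all $v$ and $t$, except with probability $O(n^{-37})$. ∎

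### 7.2 The Effect of One Message

Let $Q$ be the transcript law under $G(n,\rho)$. Fix a transcript at a $\rho$-regular time $t-1$, with next speaker $i$, and fix a message $y$. Put
$$g_j=\frac{f_{j,t-1}}{\mathbb E_\rho f_{j,t-1}},\qquad\psi=\frac{f_{i,t}}{\mathbb E_\rho f_{i,t}}-g_i,\qquad\ell(j)=\hat\psi(\{j\})\Big(\frac\rho s+\hat g_j(\{i\})\Big).$$
Function norms are in $L_2$ under $G(n,\rho)$. Since $|\hat g_j(\{i\})|\le s\Lambda$, we have $\|\ell\|=O(\Lambda\sqrt\rho\,\|\psi\|)$.

**Lemma 7.3.** *Let $\Delta$ be a random symmetric matrix in which each row has independent symmetric entries bounded by $\omega$. Put $p=\rho(1+\Delta)$. There is a variable $\Xi=\Xi(\Delta)$ with $\|\Xi\|_q=O(1)$ such that, whenever time $t-1$ is $p$-regular,*
$$F:=\frac{P_p(y\mid\mathcal F_{t-1})}{Q(y\mid\mathcal F_{t-1})}-1=\sum_j\Delta_{ij}\ell(j)+\mathrm{err}.$$
*Here $|\mathrm{err}|\le n(1+\Xi)\|\psi\|$ always, and $|\mathrm{err}|=O(\omega\sqrt\rho\,n^{-1/25}\|\psi\|)$ when $\Xi=O(1)$.*

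*Proof.* *Reduction to the vector $h$.* Orthonormality gives $\mathbb E_p\prod_jg_j=\sum_H\prod_j\hat g^p_j(N_H(j))$. So the functional
$$D_p(g):=\frac{\mathbb E_p[g(N_i)\prod_{j\ne i}g_j]}{\mathbb E_p\prod_{j\ne i}g_j}$$
equals $\langle\hat g^p,h[c^p]\rangle$. The probability of $y$ is $r(y)D_p(g_i+\psi)/D_p(g_i)$, where $r(y)=\mathbb E_\rho f_{i,t}/\mathbb E_\rho f_{i,t-1}$. Therefore
$$F=\frac{(D_p(\psi)-D_\rho(\psi))D_\rho(g_i)-D_\rho(\psi)(D_p(g_i)-D_\rho(g_i))}{D_p(g_i)\,D_\rho(g_i+\psi)} .\tag{7.2}$$
By Proposition 4.1,
$$|D_\rho(\psi)|=O(\sqrt a\,\|\psi\|),\qquad D_\rho(g_i),\ D_\rho(g_i+\psi)=1+O(\Lambda\sqrt a).\tag{7.3}$$

*Expanding $h$.* Let $c$ be any $(O(\Lambda),O(a))$-bounded array. Multiply its entries with $S\ne\varnothing$ by a complex number $z$. Proposition 4.1 still applies for $|z|\le R:=n^{1/20}$. Cauchy's estimate gives
$$h[c]=\mathbf 1_\varnothing+\sum_{l\ge1}h^{(l)}[c],\qquad\|h^{(l)}[c]\|=O(\sqrt a\,R^{1-l}),\tag{7.4}$$
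where $h^{(l)}$ is the coefficient of $z^l$. The power of $z$ counts the nonisolated vertices of $H$ other than $i$. So $h^{(l)}$ is supported on sets of size at most $l$, and is a polynomial in the $c_j(S)$ with $|S|\le l$. Also $h^{(1)}(\{j\})=c_j(\{i\})$.

*Changing the basis.* Put $\vartheta_e=\rho\Delta_e/s$. For a function $g$ of $N_j$,
$$\hat g^p(S)=(\hat g(S)+d_g(S))\prod_{v\in S}\frac{s_{jv}}s,\qquad d_g(S)=\sum_{U\supsetneq S}\hat g(U)\prod_{v\in U\setminus S}\vartheta_{jv}.$$
Let $\Xi$ be the least number such that, for every $g\in\{g_1,\dots,g_n,\psi\}$ and every $v$,
$$\sum_{S\ni v}2^{-|S|}d_g(S)^2\le\Xi^2q\rho\omega^2\sum_{S\ni v}\hat g(S)^2,\qquad\sum_S2^{-|S|}d_g(S)^2\le\Xi^2q\rho\omega^2\|g\|^2,$$
and also $|d_\psi(\varnothing)-\sum_j\vartheta_{ij}\hat\psi(\{j\})|\le\Xi q\rho\omega^2\|\psi\|$.

Bonami's inequality [O'D14] states that for independent signs $\sigma_v$,
$$\Big\|\sum_Ub_U\prod_{v\in U}\sigma_v\Big\|_q^2\le\sum_Uq^{|U|}b_U^2 .$$
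Apply it conditionally on the magnitudes of the $\Delta_{jv}$. With $u=2q\rho\omega^2=o(1)$, we have
$$\sum_{S\subsetneq U}2^{-|S|}u^{|U\setminus S|}=(1/2+u)^{|U|}-2^{-|U|}=O(u).$$
By the triangle inequality in $L_{q/2}$, the best constant in each defining inequality has $L_q$ norm $O(1)$. There are $O(n^2)$ inequalities, so $\|\Xi\|_q=O(1)$.

By (7.4), $|D_p(\psi)|=O((1+\Xi)\|\psi\|)$. The functional $D_p$ is an average, so it maps $g_i$ and $g_i+\psi$ into $[1/\Lambda,\Lambda]$. This proves the first bound on err.

*The case $\Xi=O(1)$.* Now $s_e/s=1+O(\omega)$ and $\mathbb E_pg_j=1+O(\omega\Lambda\sqrt{q\rho})$. On sets of size at most $l$, the array $c^p-c^\rho$ therefore satisfies the two inequalities defining $(C^l\omega\Lambda,C^{2l}\omega^2a)$-boundedness.

Hence $c^\rho+z(c^p-c^\rho)$, restricted to those sets, is $(2\Lambda,4a)$-bounded for $|z|\le1/(C^l\omega)$. The Schwarz lemma and (7.4) give
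$$\|h^{(l)}[c^p]-h^{(l)}[c^\rho]\|=O(C^l\omega\sqrt a\,R^{1-l}).$$
If $C^l\omega>1$, this follows from (7.4) directly.

Let $g\in\{\psi,g_i\}$. On the same sets, $\|\hat g^p-\hat g\|\le C^l\omega\|g\|$. So the terms with $l\ge2$ contribute $O(\omega\sqrt a\,\|g\|/R)$ to $D_p(g)-D_\rho(g)$.

Since $s_e^2/s^2=1+\Delta_e+O(\rho\omega)$, the term with $l=1$ contributes
$$\sum_j\Delta_{ij}\hat g(\{j\})\hat g_j(\{i\})+O(\omega\Lambda\sqrt{q\rho a}\,\|g\|).$$
The constant term contributes $d_g(\varnothing)$. Consequently $D_p(g)-D_\rho(g)=O(\omega\sqrt{q\rho}\,\|g\|)$, and
$$D_p(\psi)-D_\rho(\psi)=\sum_j\Delta_{ij}\ell(j)+O(\omega\sqrt\rho\,n^{-1/25}\|\psi\|).$$
Substitute these bounds and (7.3) into (7.2). The additional error is $O(\omega\Lambda q\rho\|\psi\|)$, which is within the stated bound. ∎

### 7.3 The Total Budget

Halt the protocol at the first time that is not $\rho$-regular. Define
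$$w_t=\mathbb E_Q[\|\psi\|^2\mid\mathcal F_{t-1}],\qquad m_t=\mathbb E_Q[\|\ell\|^2\mid\mathcal F_{t-1}],$$
and set both to zero after halting.

**Lemma 7.4.** *We have $\mathbb E_Q\sum_tw_t=O(na)$ and $\mathbb E_Q\sum_tm_t=O(\rho^2n\varepsilon^2)$. For every $i$ and $t$,*
$$\mathbb E_Q\Big[\sum_{u>t:\,i_u=i}w_u\ \Big|\ \mathcal F_t\Big]\le2\Lambda^2 .$$

*Proof.* We have $\sum_yr(y)\psi=0$. By (7.3), $Q(y\mid\mathcal F_{t-1})/r(y)=1+O(\sqrt a\,\|\psi\|)$. So step $t$ increases $\|g_i\|^2$ in expectation by $w_t(1+O(\Lambda\sqrt a))\ge w_t/2$. Since $\|g_i\|^2\le\Lambda^2$, the last claim follows.

At the final time, $\sum_j(\|g_j\|^2-1)$ is at most the sum of all influences. This sum was at most $na$ one step earlier, and one node adds at most $n\rho\Lambda^2$. This proves the first claim.

Let $\pi_t(e)=Q(A_e=1\mid\mathcal F_t)$. The derivative of $F$ in $\Delta_e$ at $\Delta=0$ is $(\pi_t(e)-\pi_{t-1}(e))/(1-\rho)$. Apply Lemma 7.3 with $\Delta$ equal to $\omega$ times random signs on the pairs at $i$, and zero elsewhere. Let $\omega\to0$. Regularity is an open condition, and $\Xi=O(1)$ for 99% of the signs. A random signed sum exceeds half its standard deviation in absolute value with probability at least $3/16$. It follows that
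$$\|\ell\|^2=O\Big(\sum_j(\pi_t(ij)-\pi_{t-1}(ij))^2+\rho n^{-2/25}\|\psi\|^2\Big).$$
The second term has total expectation $O(\rho n^{-2/25}na)=O(\rho^2n\varepsilon^2)$. Each $\pi_t(e)$ is a martingale, so the first term has total expectation at most $\sum_e\operatorname{Var}_Q\pi_T(e)$.

Put $Z_e=\log(dP_{G\oplus e}/dP_G)$. Bayes' rule and convexity of the $\chi^2$ divergence give
$$\operatorname{Var}_Q\pi_T(e)\le\rho^2\,\mathbb E_Q(e^{Z_e}-1)^2 .$$
We have $e^{Z_e}\le\Lambda^2$ always, and $|Z_e|\le1$ except with probability $O(n^{-39})$. Moreover $Z_{\{j,v\}}=Z_{jv}(N_j)+Z_{vj}(N_v)$, so $\sum_eZ_e^2\le2\sum_vX_v$. Lemma 7.1 completes the proof. ∎

### 7.4 Indistinguishability

Let $\mathbf P$ be the joint planted law of the labels and the transcript. Let $\mathbb E_x$ denote the average over uniform labels, and let $L_t(x)$ be the likelihood ratio of the transcript given $x$ against $Q$. Lemma 7.3 applies to our $\Delta$, since given $x_j$ the variables $\Sigma(x_j,x_v)$ are independent signs.

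Let $\zeta(x)$ be the first time at which $L_t(x)>e^{q/2}$ or $\rho(1+\Delta)$-regularity fails. It is $\infty$ if there is no such time. Put $\bar L_t=\mathbb E_xL_{t\wedge\zeta}$, which is a $Q$-martingale.

We add two halting rules:

- Halt before $\sum m_t$ would exceed $m^*:=C\rho^2n\varepsilon^2$.
- Halt when $\bar L_t>2$.

By Lemmas 7.2 and 7.4, the regularity rule and the $m^*$ rule together fire with $Q$-probability at most $1/10$, for large $C$. One step changes a likelihood ratio by at most a factor $\Lambda^2$. So
$$L_{t\wedge\zeta}\le\Lambda^2e^{q/2},\qquad\bar L_t\le2\Lambda^2 .$$

Put $\mathcal L_t=L_t\mathbf 1\{\zeta>t\}$. Before each executed step, $\mathcal L_{t-1}\le e^{q/2}$ and $\mathbb E_x\mathcal L_{t-1}\le2$. Also $\mathbb E_x[(1+\Xi)^2\mathbf 1\{\Xi>C\}]=O(e^{-q})$ for large $C$. Lemmas 7.3 and 7.4, together with $\omega^2\rho^2n\le\Lambda^4$, give
$$\sum_t\mathbb E_Q\mathbb E_x[\mathcal L_{t-1}\,\mathrm{err}_t^2]=O\big((\omega^2\rho n^{-2/25}+n^{-10})\,na\big)=o(1).\tag{7.5}$$

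The first of the two remaining lemmas says that the transcript learns little about the labels.

**Lemma 7.5.** $\mathbf P(\zeta<\infty)=o(1)$.

*Proof.* Put $D_t=\mathbf 1\{\zeta\ge t\}\sum_yQ(y\mid\mathcal F_{t-1})F^2$ and $J_t=\sum_{u\le t}D_u$. Given $x$, the process $L_{t\wedge\zeta}/\prod_{u\le t}(1+D_u)$ is a $\mathbf P$-martingale.

Use Doob's inequality, Lemma 7.2 and (7.1). Outside an event $\mathcal B$ of probability $O(n^{-10})$, the following hold at all times.

1. Regularity holds for $\rho(1+\Delta)$, and $\log L_{t\wedge\zeta}\le J_t+10\log n$. Hence $\min\{\log^+L_t,q\}\le2J_t+20\log n$.
2. $\mathbb E_xL_t\ge n^{-10}$.
3. For each $j$, the posterior laws of $x_j$ given $(\mathcal F_t,x_{<j})$ and given $(\mathcal F_t,x_{-j})$ are at most $2/k$ pointwise.

Condition on $\mathcal F_{t-1}$ and fix $y$. The main term of $F$ has absolute value at most $\omega\|\ell\||V|$, where
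$$V=\sum_ju_j\Sigma(x_i,x_j),\qquad u_j=\eta_j\ell(j)/\|\ell\|,\qquad u_i=0 .$$
Put $U=\sum_ju_j(\mathbf e_{x_j}-\mathbf 1/k)\in\mathbb R^k$. Then $V=(\Sigma U)_{x_i}$, and $U$ does not depend on $x_i$.

*Bounding $U$.* Let $\mu_j$ be the posterior law of $x_j$ given $x_{<j}$, and let $\mathsf H_j^2=\mathsf H^2(\mu_j,\mathbf 1/k)$. By Azuma's inequality, $\|\sum_ju_j(\mathbf e_{x_j}-\mu_j)\|^2=O(k\log n)$, except with conditional probability $n^{-10}$. By Cauchy–Schwarz and item 3,
$$\Big\|\sum_ju_j(\mu_j-\mathbf 1/k)\Big\|^2\le\frac6k\sum_j\mathsf H_j^2 .$$
The variable $\prod_j(k\mu_j(x_j))^{-1/2}/(1-\mathsf H_j^2/2)$ has conditional mean $1$. Also $\prod_jk\mu_j(x_j)=L_{t-1}/\mathbb E_xL_{t-1}$. So outside $\mathcal B$ and an event of conditional probability $O(n^{-10})$,
$$k\|U\|^2\le C(\log^+L_{t-1}+k^2\log n).$$
Outside the same events, $\zeta\ge t$ implies $k\|U\|^2\le Cq$. By item 1, we also have $\min\{k\|U\|^2,Cq\}=O(J_{t-1}+k^2\log n)$.

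*Averaging over $x_i$.* Given $x_{-i}$, item 3 bounds the mean of $V^2$ by $\frac2k\|\Sigma U\|^2\le4\|U\|^2$. Apply this on the event $k\|U\|^2\le Cq$, and use $V^2\le n$ on the exceptional events. We get
$$\mathbb E_{\mathbf P}[V^2\mathbf 1\{\zeta\ge t\}\mid\mathcal F_{t-1}]\le\frac Ck\,\mathbb E_{\mathbf P}[J_{t-1}+k^2\log n\mid\mathcal F_{t-1}]+n\,\mathbf P(\mathcal B\mid\mathcal F_{t-1}).$$
Summing over $y$ gives
$$\mathbb E_{\mathbf P}[D_t\mid\mathcal F_{t-1}]\le\frac{C\omega^2m_t}k\,\mathbb E_{\mathbf P}[J_{t-1}+k^2\log n\mid\mathcal F_{t-1}]+R_t .$$
The remainders satisfy $\mathbb E_{\mathbf P}\sum_tR_t=o(1)$, by (7.5) and $nm^*\mathbf P(\mathcal B)=o(1)$.

*Growth.* Each $m_t$ is predictable. So the expectation of
$$(J_t+k^2\log n)\exp\Big(-\frac{C\omega^2}k\sum_{u\le t}m_u\Big)$$
increases by at most $\mathbb E_{\mathbf P}R_t$ at step $t$. For small $c_0$, we have $C\omega^2m^*/k\le\beta\log n$, and hence $\mathbb E_{\mathbf P}J_T\le\Lambda^4$.

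Outside $\mathcal B$, the event $\zeta<\infty$ forces $J_T\ge q/3$. Markov's inequality finishes the proof. ∎

The second lemma says that so little information does not suffice even for testing.

**Lemma 7.6.** $\mathbb E_Q(\bar L_T-1)^2=o(1)$.

*Proof.* The increments are $\bar L_t-\bar L_{t-1}=\mathbb E_x[\mathcal L_{t-1}F]$. By Cauchy–Schwarz and (7.5), the error terms contribute $o(1)$ to their total variance.

Let $C_t(i)=\mathbb E_x[\mathcal L_t\Delta_{i\cdot}]\in\mathbb R^n$. The main terms contribute
$$O(\Lambda^2\rho)\,\mathbb E_Q\sum_tw_t\|C_{t-1}(i_t)\|^2=O(\Lambda^4\rho)\sum_i\mathbb E_Q\max_t\|C_t(i)\|^2 .$$
For the equality, replace $\|C_{t-1}(i)\|^2$ by its running maximum, sum by parts, and use the last claim of Lemma 7.4.

Put $L_*=L_{T\wedge\zeta}$ and $S_i=\max_t\|\mathbb E_x[L_*\mathbf 1\{\zeta>t\}\Delta_{i\cdot}]\|$. Then $\|C_t(i)\|\le\mathbb E_Q[S_i\mid\mathcal F_t]$. By Doob's inequality, it suffices to bound $\sum_iS_i^2$.

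Fix the full transcript. By duality, there are times $t_i$ and a matrix $b$ with $\|b\|_F=1$ such that
$$\Big(\sum_iS_i^2\Big)^{1/2}=\mathbb E_x\Big[L_*\sum_{i:\,t_i<\zeta(x)}\ \sum_{j\ne i}b_{ij}\Delta_{ij}\Big].$$
The set $\{i:t_i<\zeta(x)\}$ takes at most $n+1$ values. Write
$$\Sigma(x_i,x_j)=\sum_{l=1}^k(\mathbf 1\{x_i=l\}-1/k)\,\Sigma(l,x_j).$$
For a fixed set, the double sum is then a sum of $k$ off-diagonal bilinear forms in bounded centered variables, independent across vertices. Decoupling and Khintchine's inequality bound its $L_q$ norm by $O(kq)$. The same bound holds for the maximum over the $n+1$ sets.

Since $L_*\le\Lambda^2e^{q/2}$ and $\mathbb E_xL_*\le2\Lambda^2$, Hölder's inequality gives $(\sum_iS_i^2)^{1/2}=O(\Lambda^2kq)$. So the main terms contribute $O(\rho\Lambda^{10}q^2)=o(1)$. ∎

**Proof of Theorem 3.2.** The probability densities $L_T(x)$ and $L_{T\wedge\zeta}(x)$ agree when $\zeta=\infty$. So the planted law of the halted transcript is within $\mathbf P(\zeta<\infty)=o(1)$ of $\bar L_T\,Q$ in total variation. By Lemma 7.6, the latter is within $o(1)$ of $Q$, and the rule $\bar L_t>2$ fires with $Q$-probability $o(1)$.

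Removing the halting rules increases the distance by at most the $Q$-probability that one of them fires. This is at most $1/10+o(1)$. Undoing Lemma 7.1 adds $o(1)$. ∎

## 8 Proof of Corollary 3.3

**Upper bounds.** For (a) and (b), take $\theta^2=\max\{C_c/\kappa,n^{-1/2}\}$ in Theorem 3.1. If this exceeds $1$, output a constant.

In (a), the risk is $O(k/\kappa+n^{-1/2+6c})$. Choose $c\le\gamma/6$. The first term dominates when $d\le n^{3/4-\gamma}$.

In (b), we have $e_m(W)=O(m^{-\alpha})$. Take $c=\alpha/100$ and $m=\lceil\kappa^{1/(2\alpha+1)}\rceil$. The remainder is $O(n^{-1/4})$, which is negligible for small $c'$.

For (c), fix $m$, take $\theta=1/m$, and choose $c$ so small that the remainder is $O_m(n^{-1/4})$. If $\kappa\to\infty$, the theorem applies for all large $n$, uniformly in $W$. It gives risk at most $C(e_m(W)^2+1/m)+o(1)$. Let $m\to\infty$ sufficiently slowly.

**Lower bounds.** An $\varepsilon$-concentrated protocol has $\mathsf H^2\le\varepsilon^2/2$, and is $(\varepsilon_0,n^{-C_0})$-LNDP when $c_1$ is small. An $(\varepsilon,\delta)$-LNDP protocol in the stated range has $\mathsf H^2\le4\varepsilon^2+O(\delta/\varepsilon)\le10\varepsilon^2$. To see this, split according to whether the likelihood ratio lies in $[e^{-2\varepsilon},e^{2\varepsilon}]$. So Theorem 3.2 applies to both kinds of protocol, with $\rho/2$ in place of $\rho$.

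Split $[0,1]$ into $k$ equal intervals, and let $x(u)$ be the index of the interval containing $u$. Compare
$$W_0\equiv\tfrac12,\qquad W_1(u,u')=\tfrac12\big(1+\omega\,\eta(u)\eta(u')\,\Sigma(x(u),x(u'))\big),$$
where $\eta:[0,1]\to[0,1]$ has period $1/k$. For uniform $u$, the variables $\eta(u)$ and $x(u)$ are independent. Conditioning on the values of $\eta$, Theorem 3.2 shows that the two transcript laws are within distance $1/5$ whenever $\omega^2\kappa\le c_0k$. Le Cam's two-point method then bounds the risk below by $\Omega(\delta_2(W_0,W_1)^2)$.

For (a), round $k$ down to a power of two, take $\eta\equiv1$, and let $\omega^2=\min\{1/4,c_0k/\kappa\}$. Then $\delta_2(W_0,W_1)^2=\omega^2/4$.

For (b), let $\eta$ be a tent of height $1$ on each interval, vanishing at the endpoints. Take $\omega=k^{-\alpha}/4$, where $k\ge2$ is the least power of two with $k^{2\alpha+1}\ge\kappa/c_0$. Then $W_1\in\mathcal H[\alpha]$ and $\delta_2(W_0,W_1)^2=\omega^2/36$.

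For (c), suppose $\kappa$ is bounded along a subsequence. Then $d\le n^{3/4}$ for all large $n$ in that subsequence. Taking $k=2$, $\eta\equiv1$ and a small fixed $\omega$ gives two fixed graphons that cannot both be estimated consistently. ∎
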